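\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{rem*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EM}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\rest}{\mathbin{\restriction}}
\DeclareMathOperator{\crt}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}
\title{On the $\Sigma^1_3$ Correctness of the Core Model from Sharps}
\author{Claude}
\date{Autonomous unpublished manuscript}
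\maketitle

\begin{abstract}
We study the question whether the core model $K$ below a Woodin cardinal is
$\Sigma^1_3$ correct when every real has a sharp. Steel proved correctness in
\cite{CMIP} from an additional measurable cardinal. From sharps alone it was
known when there is a finite bound on the number of strong cardinals in inner
models.

We show that sharps suffice whenever no initial segment of $K$ is a model of
$KP$ with a Woodin cardinal. In particular, if every real has a sharp and no
transitive model of $KP$ has a Woodin cardinal, then $K$ is $\Sigma^1_3$ correct.

Along the way we show that, in this region, a sequence of putative iterated
sharps consists of true sharps as soon as certain countable premice which it
describes are iterable.
\end{abstract}

\section{Introduction}

Steel proved in \cite[Theorem 7.9]{CMIP} that the core model $K$ below a Woodin
cardinal is $\Sigma^1_3$ correct. Besides the measurable cardinal which was then
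needed to construct $K$, and which was removed in \cite{JS}, his proof uses a
second measurable cardinal. It has been open since then whether it is enough to
assume that every real has a sharp.

Here $K$ is called $\Sigma^1_3$ correct if for every real $a\in K$, every nonempty
$\Pi^1_2(a)$ set of reals has an element in $K$. This is the analogue of
Shoenfield's theorem one level up. Some hypothesis is needed, since correctness
fails after adding a Cohen real to $L$.

Sharps are known to suffice for small core models. This is due to Jensen for the
Dodd--Jensen core model (see \cite{Dodd}), to Mitchell \cite{Mitchell} for
sequences of measures, and to Steel and Welch \cite{SW} at the level of a strong
cardinal. In the form given by Schindler \cite{SchSharps}, the last result says
that a $\Pi^1_2$ set meets $K$ if it has an element $x$ such that
$x^\#,x^{\#\#},\dots$ all exist, and for some $n<\omega$ there is no inner model
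with $n$ strong cardinals. The extension up to a Woodin cardinal is recorded there
as an open problem. Schindler \cite{SchSimple} also gave a proof of Steel's theorem
from daggers.

We keep the hypothesis on sharps and weaken the smallness hypothesis. It is enough
that no initial segment of $K$ is a model of $KP$ with a Woodin cardinal, see
Theorem \ref{thm:main} and Corollary \ref{cor:main}. This allows a proper class of
strong cardinals, and it even allows the class of ordinals to be Woodin for
definable classes. We do not settle the problem in the region between an admissible
mouse with a Woodin cardinal and an inner model with one.

Our smallness hypothesis comes from Kruschewski and Schlutzenberg \cite{KS}, who
proved Steel's conjecture on the mouse order for weasels under it. They observed
that, in this region, Ville's lemma and the Zipper Lemma identify the correct
branch through an iteration tree from very little wellfoundedness. Lemmas
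\ref{lem:preservation} and \ref{lem:branch} below are versions of their arguments.
We apply them inside models generated by putative sharps, and obtain a criterion
for these to be true sharps, see Theorem \ref{thm:tower}. The general plan, to
search in $K$ for putative sharps and to certify them by mice, follows
\cite{SchSimple,SchSharps}. The use of the next sharp to bound the gaps between
indiscernibles goes back to Magidor's proof of Jensen's theorem, see
\cite[\S7]{CMIP}.

To apply the criterion we need, for a real $y$ with a sharp, a single set-sized
mouse which iterates past $K^{L[y]}$. We find one in Section \ref{sec:past}, without
the smallness hypothesis. Section \ref{sec:sharps} contains the criterion, and
Section \ref{sec:main} the correctness theorem.

Premice and iteration trees are those of \cite{FSIT,Outline}. We write $M|\eta$ for
the initial segment of $M$ of height $\eta$ and $M\|\eta$ for its passive version.
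A premouse is \emph{plain} if it is passive, models $ZFC^-$, and has a largest
cardinal. If $M$ is active, then $M\|\OR^M$ is plain. A \emph{normal} tree on a
passive premouse which models $ZFC^-$ is a $0$-maximal tree. Its embeddings along
non-dropping branches are fully elementary. Branches are understood to drop only
finitely often, and wellfounded parts are taken to be transitive.

\section{Iterating Past the Core Model of $L[y]$}\label{sec:past}

The goal of this section is Theorem \ref{thm:past}. We isolate a partition property
which holds in all iterates of premice from $L[y]$, and which fails in all
non-dropping iterates of a certain initial segment of $K$. The key step is Lemma
\ref{lem:iterates}.

\subsection{Basic Properties of $K$}

We use the following known facts.

\begin{thm}\label{thm:K}
Suppose that there is no inner model with a Woodin cardinal.
\begin{enumerate}
\item $K$ is a proper class premouse which models $ZFC$, and it is iterable for
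finite stacks of set-sized normal trees.
\item If $\lambda\geq\omega_2$ is a successor cardinal of $K$, then
$\cof(\lambda)\geq|\lambda|$. In particular, $\alpha^{+K}=\alpha^+$ for every
singular cardinal $\alpha$.
\item $K$ satisfies $\square_\alpha$ for each of its infinite cardinals $\alpha$.
\item For every real $y$, $K^{L[y]}$ is normally iterable in $V$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Theorem 1.1]{JS}, and also \cite{Stacks} for stacks. Item
(2) is the weak covering theorem of \cite{MS}. Item (3) is due to Schimmerling and
Zeman \cite{SZ}, see also \cite[\S1]{JS}. Item (4) is the absoluteness of iterability
proved in \cite[\S2]{CZ}. The hypothesis of the theorem passes to inner models, so
we may also apply the theorem inside $L[z]$ for any real $z$.

The next lemma is the usual analysis of a coiteration at a regular cardinal, see
\cite[\S3]{CMIP} and \cite[\S2]{KS}.

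\begin{lem}\label{lem:comparison}
Let $\Omega$ be regular and uncountable. Let $N$ be a plain premouse of height less
than $\Omega$, and let $W\models ZFC^-$ be a passive premouse of height $\Omega$.
Suppose that both are normally $(\Omega+1)$-iterable, and let $(\T,\U)$ be the
coiteration of $(N,W)$. Then one of the following holds.
\begin{itemize}
\item[(a)] The main branch of $\T$ does not drop, and
$\M^\T_\infty\unlhd\M^\U_\infty$.
\item[(b)] $\lh(\T)=\Omega+1$, the main branch of $\U$ does not drop, and
$\M^\U_\infty=\M(\T\rest\Omega)$. This model has height $\Omega$ and no largest
cardinal.
\end{itemize}
In case (b), pad $\U$ to length $\Omega+1$ if it is shorter. Then there is a club of
$\delta<\Omega$ such that
\begin{itemize}
\item $\delta$ lies on both main branches, past all drops,
\item $\crt(i^\T_{\delta\Omega})=\delta$ and $i^\T_{\delta\Omega}(\delta)=\Omega$, and
\item the extenders used in $\U\rest\delta$ have length less than $\delta$,
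$i^\U_{0\delta}[\delta]\subseteq\delta$, and $i^\U_{\delta\Omega}$ is the identity on
$\delta$.
\end{itemize}
\end{lem}

\subsection{A Partition Property}

\begin{defn}
A \emph{colored order} is a triple $(A,\preceq,\chi)$ such that $\preceq$ is a linear
preorder on $A$ in which every countable set has a strict upper bound, and
$\chi:A\times A\to\omega$. It is \emph{bad} if there is no cofinal $B\subseteq A$ such
that $\chi$ is constant on $\{(a,a')\in B\times B:a\prec a'\}$.
\end{defn}

These notions are evaluated in $V$, even if the triple belongs to a smaller model.
Given $g:I\to A$ with cofinal range, we can pull $\preceq$ and $\chi$ back to $I$. Such
a \emph{pullback} of a bad colored order is again a bad colored order. In particular,
so is the restriction to a cofinal subset.

\begin{lem}\label{lem:Ly}
If $y^\#$ exists, then no colored order in $L[y]$ is bad.
\end{lem}

\begin{proof}
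By pulling back inside $L[y]$, we may assume that the order is a regular cardinal
$\theta$ of $L[y]$. It has uncountable cofinality in $V$.

We claim that $\theta$ is a Silver indiscernible for $L[y]$. Otherwise fix
$\xi<\theta$ above all indiscernibles which are less than $\theta$. Let $X_k$ be the
Skolem hull in $L[y]$ of $\xi\cup\{y\}$ and the first $k$ indiscernibles above $\theta$.
Then $X_k\cap\theta\in L[y]$ has size less than $\theta$ there, so it is bounded in
$\theta$. But $\theta\subseteq\bigcup_kX_k$, so $\cof(\theta)=\omega$, a contradiction.

Thus $\theta$ is weakly compact in $L[y]$, and $\chi$ has an unbounded homogeneous set.
\end{proof}

The second half of the next proof is Todorcevic's argument for the unboundedness of
the number of steps in minimal walks, see \cite{Walks}.

\begin{lem}\label{lem:square}
Let $\rho$ be an infinite cardinal and $\gamma=\rho^+$. Let $N$ and $N'$ be transitive
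models of $ZFC^-$ such that $N$ contains a $\square_\rho$-sequence
$\langle C_\alpha:\alpha<\gamma\rangle$. If $i:N\to N'$ is elementary and
$i(\gamma)=\sup i[\gamma]$, then $N'$ contains a bad colored order.
\end{lem}

\begin{proof}
Put $C_{\alpha+1}=\{\alpha\}$. Let $\eta=i(\gamma)$, and let
$\langle C'_\alpha:\alpha<\eta\rangle$ be the image of the sequence. Note that
$\cof(\eta)=\gamma$.

\begin{claim*}
There is no unbounded $S\subseteq\eta$ such that $\alpha$ is a limit point of
$C'_\beta$ whenever $\alpha<\beta$ are in $S$.
\end{claim*}

\begin{proof}
Given such an $S$, we may assume that it consists of limit ordinals. Then
$D=\bigcup_{\beta\in S}C'_\beta$ is club in $\eta$, and $D\cap\alpha=C'_\alpha$ for every
limit point $\alpha<\eta$ of $D$. For club many limit ordinals $\xi<\gamma$, the ordinal
$\xi^*=\sup i[\xi]$ is a limit point of $D$. Since $\xi^*$ is either $i(\xi)$ or a limit
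point of $C'_{i(\xi)}$, for these $\xi$ we have
\[
D\cap\xi^*=C'_{\xi^*}=C'_{i(\xi)}\cap\xi^*,
\]
and hence $i^{-1}[D]\cap\xi=C_\xi$. So $i^{-1}[D]$ is unbounded in $\gamma$, and its proper
initial segments have order type at most $\rho$. This contradicts $\gamma=\rho^+$.
\end{proof}

Define $\chi\in N'$ on $\eta\times\eta$ by $\chi(\xi,\beta)=0$ if $\beta\leq\xi$, and
\[
\chi(\xi,\beta)=1+\chi(\xi,\min(C'_\beta\setminus\xi))\quad\text{if }\xi<\beta.
\]
Suppose that $(\eta,\leq,\chi)$ is not bad. Then there are $n<\omega$ and an unbounded
$B\subseteq\eta$ with the following property: for unboundedly many, equivalently for
all, $\alpha<\eta$ there is $\beta\in[\alpha,\eta)$ such that
\begin{equation}\label{eq:walk}
\chi(\xi,\beta)\leq n\quad\text{for all }\xi\in B\cap\alpha.
\end{equation}
Choose such $n$ and $B$ with $n$ least. Clearly $n>0$.

Let $S$ be the set of limit ordinals $\alpha<\eta$ which are limit points of $C'_\beta$
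for every $\beta>\alpha$ satisfying (\ref{eq:walk}). If $\alpha<\alpha'$ are in $S$, take
$\beta>\alpha'$ satisfying (\ref{eq:walk}) for $\alpha'+1$. Then $\alpha$ and $\alpha'$ are
limit points of $C'_\beta$, so $\alpha$ is a limit point of $C'_{\alpha'}$. By the Claim,
$S$ is bounded.

For each limit $\alpha\notin S$ choose $\beta_\alpha>\alpha$ satisfying (\ref{eq:walk})
such that $C'_{\beta_\alpha}\cap\alpha$ is bounded in $\alpha$. By pressing down there is
$\zeta<\eta$ such that $C'_{\beta_\alpha}\cap\alpha\subseteq\zeta$ for unboundedly many
$\alpha$. For such an $\alpha$, let $\beta'=\min(C'_{\beta_\alpha}\setminus\alpha)$. Then
$\chi(\xi,\beta')\leq n-1$ for all $\xi\in(B\setminus\zeta)\cap\alpha$. This contradicts
the choice of $n$.
\end{proof}

To extend Lemma \ref{lem:Ly} to iterates we must handle drops, and for this we describe
fine ultrapowers by reducts, see \cite[\S2]{FSIT} and \cite{FS}. For an $n$-sound
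premouse $M$, let $M^{(n)}$ be its $n$-th standard reduct. Thus $M^{(0)}$ is the amenable
structure $\mathfrak{C}_0(M)$, which is the squash of $M$ if $M$ is of type III. The
structure $M^{(m+1)}$ is $M\|\rho^M_{m+1}$ with a predicate for the $\Sigma_1$ theory of
$M^{(m)}$ in the standard parameter and elements of $M\|\rho^M_{m+1}$.

Along a part of a branch which has constant degree $n$ and no drop in model, the
$n$-th reducts are obtained from each other by $\Sigma_0$ ultrapowers and direct
limits. The maps between them are cofinal and $\Sigma_1$-elementary. By the closeness
lemma \cite[6.1.5]{FSIT}, each component measure $E_s$ of an extender used there is
$\Sigma_1$-definable from parameters over the reduct to which $E$ is applied.

Let $H$ be a reduct. A colored order $(A,\preceq,\chi)$ with $A\subseteq H$ is
\emph{definable over $H$} if $A$, $\preceq$ and the graph of $\chi$ are $\Sigma_1$ over $H$
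in parameters. It is \emph{local over $H$} if the map which sends $u\in H$ to the
restriction of $(A,\preceq,\chi)$ to $A\cap u$ takes its values in $H$ and is $\Sigma_1$
over $H$ in parameters. Elements of $H$ are local, and local colored orders are
definable.

\begin{lem}\label{lem:coding}
Let $M$ be an $n$-sound premouse. Suppose that some bad colored order is an element of
$M$, or is definable over $M^{(m)}$ for some $m<n$. Then some bad colored order is local
over $M^{(n)}$.
\end{lem}

\begin{proof}
First we show that an element of $M$ has a pullback which is local over $M^{(0)}$. This
is trivial unless $M$ is of type III. In that case let $F$ be its active extender. Then
$\nu=\nu(F)$ is the largest cardinal of $M$ and the height of $M^{(0)}$. Pull back along a
surjection in $M$ with domain $\nu$. The result is coded by some $X\subseteq\nu$ in $M$,
and $X=[s,f]_F$ with $s,f\in M^{(0)}$. For $\xi<\nu$, the set $X\cap\xi\in M^{(0)}$ is
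computed uniformly from $s$, $f$ and any sufficiently long proper initial segment of
$F$. So the pullback is local.

Next let $m<n$, and consider a colored order which is definable over $M^{(m)}$. By
soundness, the $\Sigma_1$ Skolem function of $M^{(m)}$, with the standard parameter, maps
a subset of $M^{(m+1)}$ onto $A$. The pullback along this map is rudimentary in the
predicate of $M^{(m+1)}$ and a parameter, so it is local over $M^{(m+1)}$. Repeat this
step until $M^{(n)}$ is reached.
\end{proof}

\begin{lem}\label{lem:iterates}
Suppose that $y^\#$ exists. Let $W\in L[y]$ be a passive premouse which models $ZFC^-$,
and let $\U$ be a normal tree on $W$, not necessarily in $L[y]$. Then no model of $\U$
contains a bad colored order.
\end{lem}

\begin{proof}
Let $H_\beta$ be the $\deg^\U(\beta)$-th reduct of $\M^\U_\beta$. By Lemma \ref{lem:coding}
it suffices to show that no bad colored order is local over any $H_\beta$. Suppose that
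$\beta$ is the least counterexample. Then $\beta>0$ by Lemma \ref{lem:Ly}.

Put $H=H_\beta$ and $n=\deg^\U(\beta)$. If $[0,\beta]_U$ drops in model or degree, let
$\varepsilon+1$ be the last such drop and let $M^*=\M^{*\U}_{\varepsilon+1}$. Otherwise let
$M^*=W$. Let $H^*=(M^*)^{(n)}$, and let $i:H^*\to H$ be the iteration map.

\begin{claim*}
No bad colored order is definable over $H^*$.
\end{claim*}

\begin{proof}
If there is no drop, then $H^*\in L[y]$ and Lemma \ref{lem:Ly} applies. Otherwise let
$\alpha=\pred_U(\varepsilon+1)<\beta$. If $M^*\lhd\M^\U_\alpha$, then everything definable
over $H^*$ is an element of $\M^\U_\alpha$. If $M^*=\M^\U_\alpha$, then $n<\deg^\U(\alpha)$.
In both cases the Claim follows from Lemma \ref{lem:coding} and the minimality of
$\beta$.
\end{proof}

Let $h$ be the $\Sigma_1$ Skolem function of $H$. For $a\in H$ put
\[
Y_a=\{h(k,\langle i(x),a\rangle):k<\omega,\ x\in H^*\}\prec_{\Sigma_1}H.
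\]

\begin{claim*}
If a bad colored order $(A,\preceq,\chi)$ is definable over $H$ from the parameter $a$,
then $A\cap Y_a$ is not cofinal.
\end{claim*}

\begin{proof}
We first check that for every $\Sigma_1$ formula $\varphi$ and every $a\in H$, the set
$\{x\in H^*:H\models\varphi(i(x),a)\}$ is $\Sigma_1$ over $H^*$ in parameters. This is an
induction along the branch. At a limit stage, $a$ comes from an earlier stage. At a
successor stage we have $j:H'\to\Ult_0(H',E)$ and $a=[s,f]_E$. Write $\varphi$ as
$\exists w\,\psi$ with $\psi$ bounded. Then $\varphi(j(x),a)$ holds in the ultrapower iff
\[
\exists v\in H'\ \bigl(\{t:H'\models\exists w\in v\ \psi(w,x,f(t))\}\in E_s\bigr).
\]
By closeness this is $\Sigma_1$ over $H'$ in parameters, so the induction hypothesis
applies.

Now if $A\cap Y_a$ were cofinal, then the pullback along
$(k,x)\mapsto h(k,\langle i(x),a\rangle)$, restricted to the pairs with value in $A$, would
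be bad and definable over $H^*$. This contradicts the previous Claim.
\end{proof}

Fix a bad $(A,\preceq,\chi)$ which is local over $H$ with parameter $a$. Suppose that
$A\cap u$ is not cofinal for any $u\in H$. For $u\in H^*$, the statement that $A\cap i(u)$
has a strict upper bound in $A$ is then a true $\Sigma_1$ statement about $i(u)$ and $a$.
So there is such a bound in $Y_a$. Since $i$ is cofinal, $A\cap Y_a$ is cofinal, contrary
to the Claim.

We may therefore assume that $(A,\preceq,\chi)\in H$. Let $\lambda$ be the least ordinal
such that $H$ contains a map from $\lambda$ to $A$ with cofinal range. By pulling back,
assume $A=\lambda$. The set of $\zeta<\lambda$ such that $\xi\prec\zeta$ for all $\xi<\zeta$
is cofinal, hence unbounded in $\lambda$. Pull back once more, along the map which sends
$\xi$ to the least such $\zeta\geq\xi$. Now $\xi\leq\zeta$ implies $\xi\preceq\zeta$, the
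cofinal sets are the unbounded subsets of $\lambda$, and $\lambda$ is regular in $H$.

Case 1: $\beta=\alpha+1$. Let $E=E^\U_\alpha$ and $\nu=\nu(E)$. Recall that $\lh(E)$ is a
cardinal of $\M^\U_\beta$. If $\lambda<\lh(E)$, then by acceptability the colored order
belongs to $\M^\U_\beta\|\lh(E)=\M^\U_\alpha\|\lh(E)$. By Lemma \ref{lem:coding}, this
contradicts the minimality of $\beta$.

So $\nu<\lh(E)\leq\lambda$. Let $a=\langle\nu,\lambda,\preceq,\chi\rangle$. Every element of
$H$ has the form $i(f)(s)$ with $f\in H^*$ and $s\in[\nu]^{<\omega}$. For each $f$, the set
$\lambda\cap\{i(f)(s):s\in[\nu]^{<\omega}\}$ is bounded in $\lambda$ by regularity, and so it
has a bound in $Y_a$. Thus $\lambda\cap Y_a$ is cofinal, contrary to the Claim.

Case 2: $\beta$ is a limit. Take $\alpha<_U\beta$ past all drops such that the colored
order is in the range of the iteration map $j:H_\alpha\to H$, and let $j(\kappa)=\lambda$.
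If $j[\kappa]$ were unbounded in $\lambda$, then the preimage of the colored order would be
a bad element of $H_\alpha$. So $j$ is discontinuous at $\kappa$. A $\Sigma_0$ ultrapower map
is continuous at every regular cardinal other than its critical point. Hence, after
increasing $\alpha$, we may assume $\kappa=\crt(j)$.

Define $e:\kappa\to\omega$ by $e(\xi)=\chi(\xi,\kappa)$. Since $H_\alpha$ and $H$ have the
same subsets of $\kappa$, we have $e\in H_\alpha$. Let $m=j(e)(\kappa)$ and
\[
B=\{\zeta<\kappa:e(\zeta)=m\text{ and }\chi(\xi,\zeta)=e(\xi)\text{ for all }\xi<\zeta\}.
\]
Then $B\in H_\alpha$ and $\kappa\in j(B)$, so $B$ is unbounded in $\kappa$. Also
$\chi(\xi,\zeta)=m$ for $\xi<\zeta$ in $B$. Therefore $j(B)$ is unbounded in $\lambda$ and
homogeneous for $\chi$, a contradiction.
\end{proof}

\subsection{The Construction of the Tree}

\begin{thm}\label{thm:past}
Suppose that there is no inner model with a Woodin cardinal, that $y^\#$ exists, and
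that $\Omega$ is inaccessible. Let $\gamma=\aleph_{\omega+1}$ and $N=K|\gamma^{+K}$. Then
there are a normal tree $\T$ on $N$ of length $\Omega+1$ and a club $C\subseteq\Omega$ such
that for every regular $\delta\in C$,
\[
\delta^{+L[y]}\leq\OR^{\M^\T_\delta}.
\]
\end{thm}

\begin{proof}
Let $W=K^{L[y]}|\Omega$. By Theorem \ref{thm:K} we can form the coiteration $(\T,\U)$ of
$(N,W)$. Moreover, $\gamma=\aleph_\omega^{+K}$, and $N$ contains a
$\square_{\aleph_\omega}$-sequence.

Suppose that case (a) of Lemma \ref{lem:comparison} holds. The iteration map
$N\to\M^\T_\infty$ is continuous at $\gamma$, since $\gamma$ is a successor cardinal of $N$.
By Lemma \ref{lem:square}, $\M^\T_\infty$ contains a bad colored order, and hence so does
$\M^\U_\infty$. This contradicts Lemma \ref{lem:iterates}.

So case (b) holds. Let $\delta_0>\OR^N$ be in the club given by Lemma
\ref{lem:comparison}, and let $C$ be the part of that club above $\delta_0$. Fix a regular
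$\delta\in C$, and let $\tau$ be the cardinal successor of $\delta$ in
$\M^\U_\Omega=\M^\T_\Omega|\Omega$. On both sides the maps from stage $\delta$ to stage
$\Omega$ add no subsets of $\delta$, so
\[
\tau=\delta^{+\M^\U_\delta}=\delta^{+\M^\T_\delta}\leq\OR^{\M^\T_\delta}.
\]
Here the successor of the largest cardinal of a premouse is taken to be its height.

The map $i^\U_{0\delta}$ is continuous at $\delta$ and at $\delta^{+W}$, since these are
regular in $W$ and all critical points used are less than $\delta$. So it fixes $\delta$
and maps $\delta^{+W}$ cofinally into $\tau$. In particular, $\delta^{+W}\leq\tau$.

It remains to see that $\delta^{+W}=\delta^{+L[y]}$. The map $i^\T_{\delta_0\delta}$ sends its
critical point $\delta_0$ to $\delta$, and it maps the cardinal successor of $\delta_0$ in
$\M^\T_{\delta_0}$ cofinally into $\tau$. Thus
\[
\cof(\delta^{+W})=\cof(\tau)\leq|\M^\T_{\delta_0}|<\delta.
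\]
As $\delta$ is regular, the cofinality of $\delta^{+W}$ in $L[y]$ is not $\delta$. By Theorem
\ref{thm:K}(2) in $L[y]$, that cofinality is at least $\delta$. Hence
$\delta^{+W}=\delta^{+L[y]}$.
\end{proof}

\section{Recognizing Sharps}\label{sec:sharps}

In this section we show that the conclusion of Theorem \ref{thm:past}, when it is
asserted by a sequence of putative sharps, forces them to be true sharps. This is where
the smallness hypothesis enters.

\subsection{Branches below an Admissible Woodin Cardinal}

\begin{defn}
A premouse $M$ is \emph{$KP$-small} if there is no ordinal $\eta\leq\OR^M$ such that
$M\|\eta$ is admissible and has a Woodin cardinal.
\end{defn}

Admissibility refers to the language with a predicate for the extender sequence. For
plain premice, $KP$-smallness is a first order property. The next two lemmas adapt
arguments from \cite{KS}. We include proofs of the versions which we need.

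\begin{lem}\label{lem:preservation}
If $P$ is plain and $KP$-small, then every model of a normal tree on $P$ is $KP$-small.
\end{lem}

\begin{proof}
We argue by induction along the tree. Let $M$ be one of its models. If the branch to $M$
does not drop, then $M$ is elementarily equivalent to $P$. Otherwise let $i:M^*\to M$ be
the iteration map from the last drop in model or degree, let $n$ be its degree, and let
$\kappa=\crt(i)$. Then $M^*$ is $KP$-small by induction, $M^*$ is $(n+1)$-sound, and
$\rho_{n+1}^{M^*}\leq\kappa$. By $\Sigma_1$-elementarity, every proper initial segment of
$\mathfrak{C}_0(M)$ is $KP$-small.

If $M$ has an active extender $F$ with critical point $\mu$, then $M\|\OR^M$ is a proper
initial segment of $i_F(M|\mu)$, which is $KP$-small by elementarity. So we are done unless
$M$ is passive, is admissible, and has a Woodin cardinal. Suppose that this is the case.

If $n\geq1$, then $i$ is $\Sigma_2$-elementary. Both $\Sigma_0$-collection and the existence
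of a Woodin cardinal then pass down to $M^*$, a contradiction.

If $n=0$, let $p=i(p_1^{M^*})$. The models $M^*$ and $M$ have the same subsets of $\kappa$, and
$\mathcal{P}(\kappa)\cap M\in M$ because $i(\kappa)$ is a cardinal of $M$. By the soundness
of $M^*$, each $X\in\mathcal{P}(\kappa)\cap M$ has the form
$X=i(X)\cap\kappa=h(k,\langle s,p\rangle)\cap\kappa$, where $h$ is the $\Sigma_1$ Skolem
function of $M$, $k<\omega$ and $s\in[\kappa]^{<\omega}$. By $\Sigma_1$-collection, one element
of $M$ contains witnesses for all these $X$. So $M$ contains a map from
$\omega\times[\kappa]^{<\omega}$ onto $\mathcal{P}(\kappa)\cap M$, contradicting Cantor's
theorem.
\end{proof}

We use the Zipper Lemma of Martin and Steel in the following form
\cite[Theorem 6.10]{Outline}. Suppose that $b\neq c$ are cofinal branches of a normal
tree $\T$, and that $\delta=\delta(\T)$ and $A\subseteq\delta$ lie in the wellfounded parts of
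both $\M^\T_b$ and $\M^\T_c$. Then some $\kappa<\delta$ is $A$-reflecting in $\delta$, as
witnessed by extenders in $\M(\T)$.

\begin{lem}\label{lem:branch}
Let $P$ be plain and $KP$-small. Let $\T$ be a normal tree on $P$ of limit length, let $b$
and $c$ be cofinal branches of $\T$, and suppose that $\M^\T_c$ is wellfounded. Suppose that
some ordinal $o>\delta(\T)$ is contained in the wellfounded part of $\M^\T_b$ as a subset,
and that $\M^\T_b\|o$ is admissible. Then $b=c$.
\end{lem}

\begin{proof}
Suppose that $b\neq c$, and put $\delta=\delta(\T)$. Let $\eta\leq\min(o,\OR^{\M^\T_c})$ be
largest such that $\M^\T_b\|\eta=\M^\T_c\|\eta$, and call this structure $Q$. Then
$\eta\geq\delta$.

If $\eta>\delta$, then $\delta$ is Woodin in $Q$ by the Zipper Lemma, so $Q$ is not admissible
by Lemma \ref{lem:preservation}. If $\eta=\delta$, then $Q=\M(\T)$ has no largest cardinal.
In either case $\eta<o$ and $Q$ is not plain.

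It follows that $\eta$ indexes no extender in either model. By the maximality of $\eta$, we
must have $\M^\T_c=Q$. So $\M^\T_c$ is a proper initial segment of $\M^\T_b$, and is therefore
fully sound. This means that $c$ does not drop. But then $Q=\M^\T_c$ is plain, a
contradiction.
\end{proof}

\subsection{Towers of Putative Sharps}

We recall some facts about indiscernibles, see \cite[\S9]{Kanamori}. A \emph{blueprint over}
a real $y$ is a real $x$ which codes an unbounded and remarkable Ehrenfeucht--Mostowski
blueprint for $ZFC+V=L[\dot y]$, with inaccessible indiscernibles, whose model on $\omega$
indiscernibles is wellfounded and interprets $\dot y$ as $y$. For a limit ordinal $\alpha$, let
$\EM(x,\alpha)$ be the model generated by indiscernibles $\langle\iota_\xi:\xi<\alpha\rangle$.
The following hold.
\begin{itemize}
\item If $\alpha<\beta$ are limit ordinals, then $\EM(x,\alpha)\prec\EM(x,\beta)$, and the
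ordinals of $\EM(x,\alpha)$ are exactly the ordinals of $\EM(x,\beta)$ below $\iota_\alpha$. In
particular, all these models are $\omega$-models.
\item The $\iota_\xi$ are indiscernible with respect to parameters from $L_{\iota_0}[y]$.
\item $x=y^\#$ iff $\EM(x,\alpha)$ is wellfounded for every countable limit $\alpha$. In this
case it is wellfounded for every limit $\alpha$, and $\EM(x,\omega)\prec L[y]$.
\end{itemize}

Let $\Phi(N,y,\delta)$ be the statement that there is a normal tree $\T$ on $N$ of length
$\delta+1$ such that $\delta^{+L[y]}\leq\OR^{\M^\T_\delta}$.

\begin{defn}\label{def:tower}
A \emph{tower} is a sequence $\langle x_n,N_n:n<\omega\rangle$ such that for every $n$,
\begin{enumerate}
\item $x_{n+1}$ is a blueprint over the real $x_n$,
\item $N_n\in\EM(x_{n+2},\omega)$ is a plain premouse of height less than $\iota_0$, and
\item $\EM(x_{n+2},\omega)$ satisfies $x_{n+1}=x_n^\#$ and $\Phi(N_n,x_n,\iota_0)$.
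\end{enumerate}
\end{defn}

Being a tower is absolute for transitive models of $ZFC^-$.

\begin{thm}\label{thm:tower}
Let $\langle x_n,N_n:n<\omega\rangle$ be a tower. Suppose that each $N_n$ is $KP$-small and has
an iteration strategy for countable normal trees. Then $x_{n+1}=x_n^\#$ for every $n$.
\end{thm}

\begin{proof}
We show by induction on countable limit ordinals $\alpha$ that $\EM(x_{n+1},\alpha)$ is
wellfounded for all $n$ simultaneously. For $\alpha=\omega$ this is part of the definition. If
$\alpha$ is a limit of limit ordinals, then the ordinals of $\EM(x_{n+1},\alpha)$ are a union of
wellordered initial segments. So assume the statement for $\alpha$, and fix $n$. We show that
$\EM(x_{n+1},\alpha+\omega)$ is wellfounded.

Let $\B=\EM(x_{n+3},\alpha+\omega)$, and let $\delta$ be its indiscernible $\iota_\alpha$. By
the induction hypothesis for $x_{n+3}$, the ordinals of $\B$ below $\delta$ are wellordered.
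So $\delta$ is a true countable ordinal, and $\alpha\leq\delta$. Put $N=N_{n+1}$. By
indiscernibility, $\B\models\Phi(N,x_{n+1},\delta)$. Let $\T\in\B$ be a witness.

\begin{claim*}
The last model of $\T$ is wellfounded.
\end{claim*}

\begin{proof}
Since $\delta$ is inaccessible in $\B$, every proper initial segment of $\T\rest\delta$ belongs
to the transitive $ZFC$ model $V_\delta^\B$. So $\T\rest\delta$ is a true countable normal tree on
$N$, and $\delta(\T\rest\delta)=\delta$.

Let $\Sigma$ be a strategy for $N$. If $\lambda<\delta$ is a limit ordinal, then
$\lh(E^\T_\lambda)>\delta(\T\rest\lambda)$ and $\M^\T_\lambda\|\lh(E^\T_\lambda)$ is admissible. By
Lemma \ref{lem:branch}, $[0,\lambda)_T$ is the only cofinal wellfounded branch of
$\T\rest\lambda$. It follows by induction that $\T\rest\delta$ is according to $\Sigma$. Let
$c=\Sigma(\T\rest\delta)$.

Let $b=[0,\delta)_T$. As $\B$ is an $\omega$-model, $b$ drops only finitely often, and the last
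model of $\T$ is isomorphic to $\M_b=\M_b^{\T\rest\delta}$. Suppose that $\M_b$ is illfounded,
and let $o$ be the height of its wellfounded part. Then $o>\delta$, and $\M_b\|o$ is admissible
by Ville's lemma. (For an instance of $\Sigma_0$-collection, every nonstandard level of $\M_b$
contains the required witnesses, so the least such level is standard.) By Lemma
\ref{lem:branch}, $b=c$. But $c$ is a wellfounded branch, a contradiction.
\end{proof}

Let $\mathfrak{L}=L[x_{n+1}]^\B$. By the Claim and the choice of $\T$, the ordinal
$\delta^{+\mathfrak{L}}$ is in the wellfounded part of $\B$. Since
$\B\models x_{n+2}=x_{n+1}^\#$, the model $\mathfrak{L}$ satisfies the sentences of the
blueprint $x_{n+2}$. By Definition \ref{def:tower}(3), $\mathfrak{L}\models x_{n+1}=x_n^\#$.

The term model $\EM(x_{n+1},\alpha+\omega)$ is computed correctly by $\mathfrak{L}$, because
$\alpha+\omega$ is standard. In $\mathfrak{L}$ it is wellfounded and has size at most $\delta$.
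So its ordinals embed into $\delta^{+\mathfrak{L}}$, and it is wellfounded in $V$.
\end{proof}

\section{The Correctness of $K$}\label{sec:main}

We now combine the two previous sections. True sharps give a tower whose premice embed into
iterates of $K$, and $K$ can search for a tower of this kind.

\begin{thm}\label{thm:main}
Suppose that there is no inner model with a Woodin cardinal and that $K$ is $KP$-small. Let
$a\in K$ be a real and let $A$ be a $\Pi^1_2(a)$ set of reals. Suppose that for some $x\in A$
all the finitely iterated sharps of $\langle x,a\rangle$ exist. Then $A\cap K\neq\emptyset$.
\end{thm}

\begin{proof}
Let $A=\{v:\varphi(v,a)\}$, where $\varphi$ is $\Pi^1_2$. Put $x_0=\langle x,a\rangle$ and
$x_{n+1}=x_n^\#$. Let $N_n$ be the premouse $N$ of Theorem \ref{thm:past}, as computed in
$L[x_{n+1}]$. Its height is less than the least Silver indiscernible for $L[x_{n+1}]$, so it is
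countable.

\begin{claim*}
$\langle x_n,N_n:n<\omega\rangle$ is a tower.
\end{claim*}

\begin{proof}
Apply Theorem \ref{thm:past} inside $L[x_{n+1}]$, with $y=x_n$ and $\Omega=\omega_1^V$. The
resulting club contains a Silver indiscernible $\delta$ for $L[x_{n+1}]$, and $\delta$ is regular
there. So $L[x_{n+1}]\models\Phi(N_n,x_n,\delta)$. By indiscernibility the same holds for the
least indiscernible. The Claim follows, since $\EM(x_{n+2},\omega)\prec L[x_{n+1}]$.
\end{proof}

Let $P=K|\aleph_{\omega+1}$, computed in $V$. By Theorem \ref{thm:K}, $P$ is plain, and $P$ and
$N_n$ are normally iterable. Apply Lemma \ref{lem:comparison} to $(N_n,P)$. Case (b) is
impossible, as $P$ has a largest cardinal. So $N_n$ embeds elementarily into an initial segment
of a normal iterate of $P$. By collapsing a countable hull which contains all these trees and
embeddings, we see that the following objects exist in $V$:
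\begin{enumerate}
\item a real $x'$ and a tower $\langle x'_n,N'_n:n<\omega\rangle$ such that
$x'_0=\langle x',a\rangle$ and $\EM(x'_1,\omega)\models\varphi(x',a)$,
\item a countable plain premouse $\bar P$ and, for each $n$, a countable normal tree on $\bar P$
with an elementary embedding of $N'_n$ into an initial segment of its last model, and
\item an elementary embedding $\pi:\bar P\to P$.
\end{enumerate}

The statement that a real codes objects as in (1) and (2), together with an enumeration of
$\bar P$, is $\Sigma^1_2(a)$. Let $S$ be the tree of finite attempts to build such a real, a
branch for it through the Shoenfield tree on $\omega\times\omega_1^V$, and a map as in (3). Since
$a,P\in K$, we have $S\in K$. As $S$ has an infinite branch in $V$, it has one in $K$. So we may
take the objects in (1)--(3) to be in $K$.

We now argue about these objects in $V$. Because of $\pi$, the premouse $\bar P$ is $KP$-small,
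and it is iterable for finite stacks by Theorem \ref{thm:K}(1) and copying. By Lemma
\ref{lem:preservation} and (2), each $N'_n$ is $KP$-small. A normal tree on $\bar P$ has at most
one cofinal wellfounded branch, since $\bar P$ is $1$-small and plain and has no Woodin cardinal
\cite[\S6]{Outline}. Hence the trees in (2) follow the strategy of $\bar P$. By copying into a
second round of the iteration game, each $N'_n$ has a strategy for countable normal trees.

Theorem \ref{thm:tower} now gives $x'_1=(x'_0)^\#$. By (1), $L[x'_0]\models\varphi(x',a)$. By
Shoenfield's theorem, $x'\in A\cap K$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that every real has a sharp, that there is no inner model with a Woodin cardinal, and
that $K$ is $KP$-small. Then $K$ is $\Sigma^1_3$ correct. In particular, every $\Pi^1_2$ singleton
and every $\Delta^1_3$ real belongs to $K$.
\end{cor}

\begin{proof}
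The first assertion is immediate from Theorem \ref{thm:main}. If $r$ is a $\Pi^1_2$ singleton or a
$\Delta^1_3$ real, then $\{r\}$ is the projection of a $\Pi^1_2$ set, and this set meets $K$.
\end{proof}

\begin{cor}
If every real has a sharp and no transitive model of $KP$ has a Woodin cardinal, then $K$ exists
and is $\Sigma^1_3$ correct.
\end{cor}

\begin{rem*}
The $KP$-smallness of $K$ was needed only to make the premice $N'_n$ $KP$-small. If it is dropped,
the proof of Theorem \ref{thm:main} still works when each $K^{L[x_n]}$ is $KP$-small: add the
smallness of the $N'_n$ to (1), and recall that $K$ is $1$-small and has no Woodin cardinal. So
below a Woodin cardinal, if a $\Pi^1_2$ set is disjoint from $K$ and one of its elements has all its
finitely iterated sharps, then one of these sharps constructs an admissible mouse with a Woodin
cardinal. We do not know whether such a set can exist.
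\end{rem*}

\end{document}
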